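\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dmu}{\,\mathrm{d}\mu}

\begin{document}

\title[Extrema of eigenfunctions along edges]{Counting the extrema of Laplacian eigenfunctions along edges of Sierpinski gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact number of local extrema of every Laplacian eigenfunction along every edge of the Sierpinski gasket, in every dimension. This removes the restrictions on the boundary condition, the level of the edge and the dimension from a theorem of Qiu and Tian. Outside an explicit discrete set of eigenvalues, the count obeys a Weyl law with error at most $1$, and the extrema are equidistributed with a logarithmic discrepancy, which is the optimal order. We also give a sharp upper bound valid for all eigenvalues. Finally, we show that the standard measure is the only self-similar measure whose eigenfunctions are piecewise monotone on all edges. After an arbitrarily small change of the weights, even the first Dirichlet eigenfunction can oscillate infinitely often along an edge.
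\end{abstract}

\maketitle

\section{Introduction}

The Laplacian on the Sierpinski gasket was constructed analytically by Kigami, and its spectrum was determined by Fukushima and Shima \cite{FS} by means of \textit{spectral decimation}. We refer to the books \cite{K,S} for the general theory. The gasket contains many line segments, and on each of them an eigenfunction becomes a continuous function of one variable. This paper is about how often that function changes direction.

Fix $d\geq 3$, let $V_0=\{q_0,\dots,q_{d-1}\}$ be the vertices of a regular simplex of side $1$ in $\mathbb R^{d-1}$, and put $F_i(x)=\frac12(x+q_i)$. The \textit{Sierpinski gasket} is the non-empty compact set $K=\bigcup_iF_iK$; the planar gasket is the case $d=3$. For a word $w$ of length $m$, the set $C=F_wK$ is an \textit{$m$-cell}, with boundary $\partial C=F_wV_0$. A segment $E$ joining two points of $\partial C$ is an \textit{$m$-edge}. Its length is $|E|=2^{-m}$. Put $V_m=\bigcup_{|w|=m}F_wV_0$, call the points of $V_*=\bigcup_mV_m$ \textit{vertices}, and write $x\sim_my$ if $x,y$ are the ends of an $m$-edge. The \textit{standard Laplacian} and the \textit{normal derivative} at $p\in\partial C$ are
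\begin{align*}
\Delta u(x)&=\frac d2\lim_{m\to\infty}(d+2)^m\sum_{y\sim_mx}\big(u(y)-u(x)\big),\\
\partial_n^Cu(p)&=\lim_{m\to\infty}\rho^m\sum_{y\sim_mp,\ y\in C}\big(u(p)-u(y)\big),\qquad \rho=\frac{d+2}{d}.
\end{align*}
By an \textit{eigenfunction} we mean any non-zero solution of $-\Delta u=\lambda u$ with $\lambda\in\mathbb R$. No boundary condition is imposed unless we say so. For a segment $I\subset K$, let $N^I(u)$ be the number of strict local extrema of $u|_I$ in the interior of $I$. We call $u|_I$ \textit{piecewise monotone} if $I$ is a finite union of segments on which $u$ is monotone.

Let $R(\xi)=\xi(d+2-\xi)$, and let $\Psi$ be the entire function with $\Psi(0)=0$, $\Psi'(0)=2/d$ and $\Psi((d+2)z)=R(\Psi(z))$, as in \cite{DRS}. The \textit{decimation sequence} of $\lambda$ is
\[
\lambda_m=\Psi\big((d+2)^{-m}\lambda\big),\qquad m\geq0.
\]
It satisfies $\lambda_m=R(\lambda_{m+1})$ and $\lambda_m\to0$. Since $\Psi$ is invertible near $0$, every real sequence with these two properties comes from some $\lambda$.

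Dalrymple, Strichartz and Vinson \cite{DSV} showed for $d=3$ that a non-constant harmonic function has at most one extremum on an edge; see also \cite{DDKU}. They conjectured formulas for $N^E$ in three families of Dirichlet eigenfunctions. Qiu and Tian \cite{QT} proved these formulas. Their main theorem computes $N^E(u)$ when $d=3$, $u$ is a Dirichlet or Neumann eigenfunction, and the level of $E$ is at least the level of birth of $u$ (larger than it, for the $6$-series). More recently, Hino, Inui and Nitta \cite{HIN} treated harmonic functions on edges for all $d$. Qiu and Tian \cite{QT2} also found, up to constant factors, the number of local extrema of an eigenfunction on the whole planar gasket. That is a different quantity, since an extremum of $u|_E$ need not be an extremum of $u$.

Our first theorem computes $N^E(u)$ with no hypothesis on $d$, $u$ or $E$. In place of the ratios of increments used in \cite{DSV,QT}, we follow the normal derivatives along the edge. Orient $E$ and identify it with an interval. If $[a,b]\subset E$ is an edge of a cell $C$, define the \textit{current} of $u$ by
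\[
J(a)=-\partial_n^Cu(a),\qquad J(b)=\partial_n^Cu(b).
\]
The two normal derivatives at a junction point add up to zero, so $J$ is a well-defined function on $E\cap V_*$.

We attach some integers to $\lambda$. Note that $R(2)=R(d)=2d$, $R(2d)<0$ and $R(d+2)=0$, and that $R$ maps $(-\infty,0]$ into itself. Hence there is at most one $k\geq1$ with $\lambda_k\in\{2,d,d+2\}$. Define the \textit{critical level}
\[
\ell=\ell(\lambda)=\begin{cases}k,&\text{if }\lambda_k=d\text{ for some }k\geq1,\\ k-1,&\text{if }\lambda_k=d+2\text{ for some }k\geq1,\\ 0,&\text{otherwise.}\end{cases}
\]
Thus $\ell=0$ outside a discrete set of $\lambda$. Let $\delta_j\in\{0,1\}$ be the parity of $\#\{i\geq j:\lambda_i>d\}$, and set
\begin{equation}\label{n}
n_m=\sum_{j>m}2^{j-m-1}\delta_j.
\end{equation}
This extends the binary indexing of eigenvalues used in \cite{QT}. Finally, put
\[
\nu_n(a,b)=\begin{cases}2\lceil n/2\rceil,&\text{if }ab>0,\\ 2\lfloor n/2\rfloor+1,&\text{if }ab<0,\\ n,&\text{if exactly one of $a,b$ is zero},\\ 0,&\text{if }a=b=0.\end{cases}
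\]

\begin{theorem}\label{thm1}
Let $u$ be any eigenfunction and $E$ any $m$-edge. Put $j=\max\{m,\ell\}$ and $L=2^{j-m}$, and let $J_0,\dots,J_L$ be the currents at the successive points of $E\cap V_j$. Then $u|_E$ is piecewise monotone, and
\begin{equation}\label{main}
N^E(u)=\sum_{i=1}^L\nu_{n_j}(J_{i-1},J_i)+\#\{0<i<L:\ J_i=0,\ J_{i-1}J_{i+1}<0\}.
\end{equation}
In particular, $N^E(u)=\nu_{n_m}(J_0,J_1)$ if $m\geq\ell$.

Moreover, $u$ is constant on the $i$-th $j$-edge of $E$ if $J_{i-1}=J_i=0$, and otherwise it is constant on no subsegment of that edge.
\end{theorem}

When $m<\ell$, the data at the ends of $E$ do not determine the count in general; see Proposition \ref{free}. The second theorem describes the size of the count and the position of the extrema.

\begin{theorem}\label{thm2}
There is a continuous non-decreasing function $\kappa$ on $\mathbb R$, zero on $(-\infty,0]$ and positive on $(0,\infty)$, with $\kappa((d+2)\lambda)=2\kappa(\lambda)$, for which the following holds. Let $u$ be an eigenfunction and $E$ an $m$-edge.

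(1) If $m\geq\ell$ and $u$ is non-constant on $E$, then
\[
\big|N^E(u)-|E|\kappa(\lambda)\big|\leq1,
\]
and, with an absolute constant $C$, every segment $I\subset E$ satisfies
\[
\big|N^I(u)-|I|\kappa(\lambda)\big|\leq C\log\big(2+|I|\kappa(\lambda)\big).
\]

(2) The logarithm is optimal: there are Dirichlet eigenfunctions with $\lambda\to\infty$, and segments $I$ as in (1), for which the error is at least $c\log\lambda$, with $c=c(d)>0$.

(3) In all cases,
\[
N^E(u)\leq\max\big\{|E|\kappa(\lambda)+1,\ \tfrac32|E|\kappa(\lambda)\big\}.
\]
For $E=\overline{q_0q_1}$, there are Dirichlet eigenfunctions with $\lambda\to\infty$ and $N^E(u)=\frac32\kappa(\lambda)$. There are others, with $\lambda\to\infty$, that are constant on no subsegment of $E$ and have $N^E(u)=1$.
\end{theorem}

The function $\kappa$ is defined in \eqref{kappa}. By the scaling relation, for $\lambda>0$ it is $\lambda^{\log2/\log(d+2)}$ times a positive continuous periodic function of $\log\lambda$.

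It is natural to ask whether the choice of the standard Laplacian can be dropped as well. Let $\mu$ be the self-similar probability measure with positive weights $\mu_0,\dots,\mu_{d-1}$, and let $\Delta_\mu$ be the Laplacian defined by the standard energy and $\mu$. Equal weights give the \textit{standard measure} and $\Delta_\mu=\Delta$. The answer is negative for every other choice of weights.

\begin{theorem}\label{thm3}
Let $E=\overline{q_0q_1}$.

(1) If $\mu_0=\mu_1$, every eigenfunction of $\Delta_\mu$ is piecewise monotone on $E$.

(2) If $\mu_0\neq\mu_1$ and $\max\{\mu_0,\mu_1\}\geq1/d$, then for every sufficiently small $\lambda>0$ some solution of $-\Delta_\mu u=\lambda u$ is not piecewise monotone on $E$. Consequently, the standard measure is the only self-similar measure for which all eigenfunctions are piecewise monotone on all edges.

(3) There are arbitrarily small $t>0$ such that, for $\mu_1=\frac1d+t$, $\mu_2=\frac1d-t$ and all other weights equal to $\frac1d$, the first Dirichlet eigenfunction of $\Delta_\mu$ is not piecewise monotone on $E$.
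\end{theorem}

We do not decide what happens on the particular edge $\overline{q_0q_1}$ when $\mu_0\neq\mu_1$ and both are less than $1/d$.

In Section 2 we prove a two-term recursion for the current. In Section 3 we count its sign changes and obtain Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections 4 and 5.

\section{Normal derivatives along edges}

We use the following standard facts, valid for every self-similar $\mu$; see \cite[Chapter 3]{K} and \cite[Chapter 2]{S}. If $C=F_wK$ is an $m$-cell, then
\[
\Delta_\mu(u\circ F_w)=\rho^{-m}\mu(C)(\Delta_\mu u)\circ F_w,\qquad \partial_n^Cu(F_wq_i)=\rho^m\partial_n^K(u\circ F_w)(q_i).
\]
A continuous function that solves $-\Delta_\mu u=\lambda u$ on each $m$-cell solves it on $K$ if and only if its two normal derivatives add up to zero at each point of $V_m\setminus V_0$. This is the \textit{matching condition}. If $\lambda$ is not a Dirichlet eigenvalue of a cell, there is a unique solution on that cell with any given boundary values. For $h$ harmonic on $C$, the Gauss--Green formula reads
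\begin{equation}\label{GG}
\int_Ch\,\Delta_\mu u\dmu=\sum_{p\in\partial C}\big(h\,\partial_n^Cu-u\,\partial_n^Ch\big)(p).
\end{equation}
Write $S_C(u)$ for the sum of $u$ over $\partial C$, and $h_p$ for the harmonic function on $C$ equal to $1$ at $p$ and to $0$ on the rest of $\partial C$. Then
\begin{equation}\label{nd}
\partial_n^Cu(p)=\rho^m\big(d\,u(p)-S_C(u)\big)+\int_Ch_p\,\Delta_\mu u\dmu.
\end{equation}
At the midpoint of $p,p'\in\partial C$, a harmonic function $h$ equals $(S_C(h)+h(p)+h(p'))/(d+2)$. The Dirichlet Green function $g(x,y)$ is continuous, independent of $\mu$, and positive for $x,y\notin V_0$.

Until Section 5, $\mu$ is the standard measure. We say that $u$ has \textit{type} $(c,\xi)$ on a cell $C$ if
\[
\partial_n^Cu(p)=c\big((d-\tfrac\xi2)u(p)-S_C(u)\big)\quad\text{for all }p\in\partial C.
\]
For $d=3$, a formula of this form for eigenfunctions is in \cite{DRS}.

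Given a cell $C$, let $p_i$ be its boundary points, $C_i$ the child cell containing $p_i$, and $p_{ij}$ the midpoint of $p_i$ and $p_j$. We abbreviate
\[
u_i=u(p_i),\quad u_{ij}=u(p_{ij}),\quad S=S_C(u),\quad s_i=S_{C_i}(u),\quad T=\sum_is_i.
\]
The current is taken along the edge from $p_0$ to $p_1$.

\begin{lemma}\label{step}
Let $u$ be a solution on $C$ that has type $(c,\xi)$ on every $C_i$, with $c\neq0$. Then
\begin{gather}
(2d-\xi)u_{ij}=s_i+s_j,\label{a1}\\
(d+2-\xi)s_i=(2d-\xi)u_i+T,\qquad(2-\xi)T=(2d-\xi)S,\label{a2}\\
J(p_{01})=\tfrac c2(s_1-s_0),\qquad J(p_0)+J(p_1)=(d-\xi)J(p_{01}).\label{a3}
\end{gather}
If $\xi\neq2,d+2$, then $u$ has type $\big(\frac{c(2d-\xi)}{(2-\xi)(d+2-\xi)},R(\xi)\big)$ on $C$.
\end{lemma}

\begin{proof}
Equation \eqref{a1} is the matching condition at $p_{ij}$. Summing it over $j\neq i$, and then over $i$, gives \eqref{a2}. By \eqref{a1}, $J(p_{01})=c((d-\frac\xi2)u_{01}-s_0)=\frac c2(s_1-s_0)$. By \eqref{a2},
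\[
J(p_0)+J(p_1)=c\big(\tfrac{2d-\xi}2(u_1-u_0)-(s_1-s_0)\big)=\tfrac c2(d-\xi)(s_1-s_0).
\]
If $\xi\neq2,d+2$, we solve \eqref{a2} for $s_i$ and get
\[
\partial_n^Cu(p_i)=c\big(\tfrac{2d-\xi}2u_i-s_i\big)=\frac{c(2d-\xi)}{(2-\xi)(d+2-\xi)}\Big(\frac{(2-\xi)(d-\xi)}2u_i-S\Big).
\]
It remains to note that $(2-\xi)(d-\xi)=2d-R(\xi)$.
\end{proof}

The value $\xi=2$ is handled by going up two levels at once.

\begin{lemma}\label{two}
Let $u$ be a solution on $C$ that has type $(c,2)$ on every child of every $C_i$, with $c\neq0$. Then $J(p_0)+J(p_1)=-dJ(p_{01})$, and $u$ has type $(c/d,R(2d))$ on $C$.
\end{lemma}

\begin{proof}
Apply \eqref{a2} and \eqref{a3} to the cell $C_i$ and each of its edges. They show that $S_{C_i}(u)=0$, and that for some number $t_i$,
\[
\partial_n^{C_i}u(p)=Au(p)+t_i\quad(p\in\partial C_i),\qquad A=c(d-1)(d-2)/d.
\]
The matching condition at $p_{ij}$ is $2Au_{ij}+t_i+t_j=0$. Summing over $j\neq i$, and then over $i$, we obtain
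\[
(d-2)t_i=2Au_i-AS/(d-1).
\]
Hence $J(p_{01})=Au_{01}+t_0=\frac12(t_0-t_1)$, while
\[
J(p_0)+J(p_1)=A(u_1-u_0)+t_1-t_0=\tfrac d2(t_1-t_0).
\]
Finally, $Au_i+t_i=\frac cd(d(d-1)u_i-S)$, and $d(d-1)=d-\frac12R(2d)$.
\end{proof}

\begin{lemma}\label{type}
Suppose that $\lambda_i\notin\{2,d+2,2d\}$ for all $i>m$. Then there is $c_m\neq0$ such that every solution of $-\Delta u=\lambda u$ on an $m$-cell has type $(c_m,\lambda_m)$ there. The boundary values of such a solution can be prescribed arbitrarily. For large $m$, $c_m>0$.
\end{lemma}

\begin{proof}
For small $z$, the solution of $-\Delta u=zu$ on $K$ with given boundary values is analytic in $z$, by the Neumann series of the Green operator. By \eqref{nd} and the symmetry of $K$ under permutations of $V_0$, all such solutions have one and the same type $(c(z),\xi(z))$, where $c$ and $\xi$ are analytic, $c(0)=1$ and $\xi(0)=0$. Taking $u|_{V_0}=1$ and $h=1$ in \eqref{GG} gives $\frac d2c(z)\xi(z)=z\int u\dmu$, so $\xi'(0)=2/d$. Scaling and Lemma \ref{step} give $\xi(z)=R(\xi(z/(d+2)))$. These conditions determine the Taylor series of $\xi$, so $\xi=\Psi$.

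By scaling, the first assertion holds for large $m$, with $c_m=\rho^mc((d+2)^{-m}\lambda)>0$. Lemma \ref{step} extends it to the stated range by downward induction. If a solution on an $m$-cell has zero boundary values, repeated use of \eqref{a2} and \eqref{a1} shows that it vanishes at all vertices. So $\lambda$ is not a Dirichlet eigenvalue of the cell, and the second assertion follows.
\end{proof}

\begin{proposition}\label{rec}
Let $u$ be an eigenfunction and $[a,b]$ an $m$-edge. If $m\geq\ell$, then $\lambda_{m+1}\neq d$ and
\begin{equation}\label{mid}
J\Big(\frac{a+b}2\Big)=\frac{J(a)+J(b)}{d-\lambda_{m+1}}.
\end{equation}
If $m$ is large, then $u(b)-u(a)=\beta_m(J(a)+J(b))$ with $\beta_m>0$.
\end{proposition}

\begin{proof}
The last assertion follows from Lemma \ref{type}, with $\beta_m^{-1}=c_m(d-\lambda_m/2)$. The definition of $\ell$ gives $\lambda_{m+1}\neq d$ for $m\geq\ell$. By \eqref{a3}, formula \eqref{mid} then holds whenever $u$ has type $(c,\lambda_{m+1})$ on the $(m+1)$-cells, with $c\neq0$.

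Note that $\lambda_i=2d$ forces $\lambda_{i+1}\in\{2,d\}$. So if no $k\geq1$ has $\lambda_k\in\{2,d,d+2\}$, Lemma \ref{type} applies at all levels. If there is such a $k$, it applies at all levels $\geq k$. This covers every $m\geq\ell$, unless $\lambda_k=2$ and $m\leq k-2$.

In that case $\lambda_{k-1}=2d$. Lemma \ref{two} gives \eqref{mid} for $m=k-2$, and shows that $u$ has type $(c_k/d,\lambda_{k-2})$ on the $(k-2)$-cells. Since $\lambda_i<0$ for $i\leq k-2$, Lemma \ref{step} applies at all the remaining levels.
\end{proof}

\section{Extrema of eigenfunctions along edges}

In this section we prove Theorem \ref{thm1}. We begin with short edges, where the bisection argument of \cite{DSV,QT} applies. We state it in a form that can be used again in Section 5.

\begin{lemma}\label{fine}
Let $u$ be continuous on an $m$-edge $E=[p,p']$, and let $J$ be a function on $E\cap V_*$. Suppose that, for all $i\geq m$ and all $i$-edges $[a,b]\subset E$,
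\[
u(b)-u(a)=\beta_i\big(J(a)+J(b)\big),\qquad J\big(\tfrac{a+b}2\big)=\gamma_i\big(J(a)+J(b)\big),
\]
where $\beta_i,\gamma_i>0$ and $\gamma_i\to1/d$.

(1) At every vertex $x$, $J(x\pm2^{-i})\to J(x)/(d-1)$, on each side of $x$ that lies in $E$.

(2) If $J(p)=J(p')=0$, then $u$ is constant on $E$. If $J(p),J(p')$ are non-negative (non-positive) and not both zero, then $u$ is strictly increasing (decreasing).

(3) If $J(p)J(p')<0$, then $u$ has one interior extremum and is strictly monotone on each side of it.
\end{lemma}

\begin{proof}
For large $i$, the numbers $b_i=J(x\pm2^{-i})$ satisfy $b_{i+1}=\gamma_i(J(x)+b_i)$, which gives (1). Each hypothesis in (2) passes to both halves of an edge. So the increments of $u$ over all sub-edges have the required sign, and (2) follows by continuity.

For (3), assume $J(p)>0>J(p')$. If $J$ vanishes at the midpoint, apply (2) to the two halves. Otherwise one half has the same sign pattern as $E$, and (2) applies to the other half. Continuing, we find a point $z$ such that $u$ strictly increases on $[p,z]$ and strictly decreases on $[z,p']$. By (1) and (2), $u$ increases near $p$ and decreases near $p'$, so $z$ is interior.
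\end{proof}

By Proposition \ref{rec}, this lemma applies to an eigenfunction on all edges of sufficiently high level.

\begin{lemma}\label{junction}
Let $u$ be an eigenfunction, let $j\geq\ell$, and let $[x-2^{-j},x]$ and $[x,x+2^{-j}]$ be $j$-edges in $E$. Then $u|_E$ has a strict local extremum at $x$ if and only if $J(x)=0$ and $J(x-2^{-j})J(x+2^{-j})<0$.
\end{lemma}

\begin{proof}
If $J(x)\neq0$, then $u|_E$ is strictly monotone near $x$, by Lemma \ref{fine}(1) and (2). If $J(x)=0$, then \eqref{mid} gives $J(x\pm2^{-i-1})=J(x\pm2^{-i})/(d-\lambda_{i+1})$ for $i\geq j$. So the sign of $J(x-2^{-i})J(x+2^{-i})$ does not depend on $i\geq j$. Now apply Lemma \ref{fine}(2) with $i$ large.
\end{proof}

Write $P(n)=2\lceil n/2\rceil$ and $Q(n)=2\lfloor n/2\rfloor+1$ for the even and the odd member of $\{n,n+1\}$. Put $n=n_m$ and $n'=n_{m+1}$. By \eqref{n}, $n\in\{2n',2n'+1\}$, and $n$ has the parity of $n'$ exactly when $\lambda_{m+1}\leq d$. Therefore
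\begin{equation}\label{Q}
Q(n)=2n'+1=P(n')+Q(n'),
\end{equation}
and
\begin{equation}\label{P}
\big(n,P(n)\big)=\begin{cases}\big(n'+P(n'),\,2P(n')\big),&\text{if }\lambda_{m+1}\leq d,\\ \big(n'+Q(n'),\,2Q(n')\big),&\text{if }\lambda_{m+1}>d.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma \ref{fine} shows that $u|_E$ is piecewise monotone. On an edge of level at least $\ell$, \eqref{mid} shows that the end currents of either half are obtained from those of the whole edge by an invertible linear map. With Lemma \ref{fine}, this proves the last assertion of the theorem.

Next we prove $N^E(u)=\nu_{n_m}(J_0,J_1)$ for $m\geq\ell$, by downward induction on $m$. For large $m$ we have $n_m=0$, and this is Lemma \ref{fine}. For the inductive step, let $J_*=(J_0+J_1)/(d-\lambda_{m+1})$ be the current at the midpoint. By Lemma \ref{junction}, the midpoint is not an extremum if $J_*\neq0$. We may assume $(J_0,J_1)\neq(0,0)$.

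\textit{Case 1: $J_0J_1>0$.} If $\lambda_{m+1}<d$, then $J_*$ has the sign of $J_0$, and the count is $2P(n')$. If $\lambda_{m+1}>d$, it has the opposite sign, and the count is $2Q(n')$. By \eqref{P}, this is $P(n)$.

\textit{Case 2: $J_0J_1=0$.} Here $J_*\neq0$. The half containing the zero current contributes $n'$. The other half contributes $P(n')$ if $\lambda_{m+1}<d$ and $Q(n')$ if $\lambda_{m+1}>d$. By \eqref{P}, the total is $n$.

\textit{Case 3: $J_0J_1<0$.} If $J_*\neq0$, one half contributes $P(n')$ and the other $Q(n')$. If $J_*=0$, each half contributes $n'$, and the midpoint is an extremum by Lemma \ref{junction}. By \eqref{Q}, the total is $Q(n)$.

For $m<\ell$, we obtain \eqref{main} by adding the counts of the $\ell$-edges in $E$ and applying Lemma \ref{junction} at their common endpoints.
\end{proof}

We now look more closely at edges below the critical level. The eigenfunctions used in the next proof are the familiar localized ones of \cite{FS}.

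\begin{proposition}\label{free}
(1) Let $\lambda_k=d+2$ with $k\geq1$. Then every non-zero assignment of currents on $\overline{q_0q_1}\cap V_{k-1}$ is realized by a Dirichlet eigenfunction.

(2) Let $\lambda_k=d$ with $k\geq2$, let $u$ be an eigenfunction, and let $E$ be an $m$-edge with $m<k$. Suppose that the finite sequence $u|_{E\cap V_{k-1}}$ has $a$ non-zero increments and $b$ strict interior local extrema. Then
\[
N^E(u)=2n_ka+b.
\]
If $k\geq3$ and $E=\overline{q_0q_1}$, every non-zero sequence vanishing at both ends is realized by a Dirichlet eigenfunction.
\end{proposition}

\begin{proof}
(1) On a $(k-1)$-cell, choose numbers $s_i$ with sum zero, and put $u_i=0$ and $u_{ij}=(s_i+s_j)/(d-2)$. Extend $u$ to the children by Lemma \ref{type}. Then $S_{C_i}(u)=s_i$, and the matching condition \eqref{a1} holds. The normal derivative at $p_i$ is $-c_ks_i$. So for every oriented $(k-1)$-edge there is a solution on its cell with zero boundary values, whose normal derivative is $-1$ at the initial point, $1$ at the terminal point, and $0$ at the other boundary points.

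Extend these functions by zero, and add them along a path of $(k-1)$-edges that is closed or joins two points of $V_0$. The sum satisfies the matching conditions and vanishes on $V_0$. Each interior point of $\overline{q_0q_1}\cap V_{k-1}$ is the point $p_{01}$ of a cell of level at most $k-2$, and the triangle $p_{01}p_{12}p_{02}$ meets $\overline{q_0q_1}$ only there. For $q_0$ and $q_1$, use the paths $\overline{q_0q_2}$ and $\overline{q_2q_1}$. In each case we get a Dirichlet eigenfunction whose current on $\overline{q_0q_1}\cap V_{k-1}$ is non-zero at the chosen point only. Now take linear combinations.

(2) By Lemma \ref{type}, $u$ has type $(c_{k-1},2d)$ on each $(k-1)$-cell $C$, so its normal derivatives there all equal $-c_{k-1}S_C(u)$. In a $(k-2)$-cell, \eqref{a1} reads $s_i+s_j=0$, and so all $s_i$ vanish because $d\geq3$. Thus $J=0$ on $E\cap V_{k-1}$. In a $(k-1)$-cell, \eqref{a2} and \eqref{a3} with $\xi=d$ give $J(p_{01})=\frac d4c_k(u_1-u_0)$. The formula now follows from \eqref{main}.

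To realize a given sequence, it is enough to extend it to $V_{k-1}$, with zero values on $V_0$, so that $S_C(u)=0$ for all $(k-1)$-cells $C$. Indeed, the extension given by Lemma \ref{type} then has zero normal derivatives on $V_{k-1}$. Given any values on $V_{k-2}$, we achieve $S_C(u)=0$ by setting
\[
u_{ij}=\frac1{d-2}\Big(\frac S{d-1}-u_i-u_j\Big)
\]
in each $(k-2)$-cell. For $w\in\{0,1\}^{k-2}$, the point $F_wq_2$ is outside $V_0\cup E$ and belongs to no other $(k-2)$-cell along $E$. So we can choose its value to give $u_{01}$ the prescribed value in $F_wK$.
\end{proof}

\begin{remark}
For $d=3$, the hypotheses of the main theorem of \cite{QT} imply $m\geq\ell$, and the index $n$ used there is $n_m$. The formulas conjectured in \cite{DSV} for the sides of $K$ can also be read off directly. If $\lambda_1=2$ and $n_1=n$, the count is $Q(n_0)=2n+1$. If $\lambda_1=5$ and $n_1=n$, the two counts are $P(n_0)=4\lfloor n/2\rfloor+2$ and $n_0=n+2\lfloor n/2\rfloor+1$. For the basic $6$-series family, $\lambda_3=3$, $n_3=n$, and the values on $\overline{q_0q_1}\cap V_2$ are $0,-1,2,-1,0$. Proposition \ref{free} gives $8n+3$.
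\end{remark}

\section{Proof of Theorem \ref{thm2}}

We first construct $\kappa$, using the itinerary coordinate familiar from kneading theory \cite{MT}. Consider the equation
\begin{equation}\label{theta}
\theta(\xi)=\begin{cases}\frac12\theta(R(\xi)),&\text{if }\xi\leq d,\\ 1-\frac12\theta(R(\xi)),&\text{if }\xi>d,\end{cases}
\end{equation}
in the class of continuous non-decreasing functions equal to $0$ on $(-\infty,0]$ and to $1$ on $[d+2,\infty)$. The map $R$ increases on $(-\infty,2]$, is at least $2d$ on $[2,d]$, and decreases on $[d,\infty)$. So the right side of \eqref{theta} preserves this class. It is a contraction in the uniform norm, and hence there is a unique solution $\theta$.

We have $\theta=\frac12$ on $[2,d]$. Also $\theta>0$ on $(0,\infty)$, because $R(\xi)>d\,\xi$ for $0<\xi<2$. Define
\begin{equation}\label{kappa}
\kappa(\lambda)=\lim_{m\to\infty}2^m\theta(\lambda_m).
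\end{equation}
By \eqref{theta}, the sequence is constant from some index on, and this index can be chosen uniformly for bounded $\lambda$. Since $\Psi$ increases near $0$, $\kappa$ has the properties listed at the start of Theorem \ref{thm2}.

\begin{lemma}\label{kl}
For all $\lambda$ and $m\geq0$,
\[
2^{-m}\kappa(\lambda)=P(n_m)+(-1)^{n_m}\theta(\lambda_m)\in[n_m,n_m+1].
\]
\end{lemma}

\begin{proof}
The identity holds for large $m$, when $n_m=0$. It passes from $m+1$ to $m$ by \eqref{P}, \eqref{theta} and the relation $Q(n')=P(n')+(-1)^{n'}$. The inclusion follows from $0\leq\theta\leq1$.
\end{proof}

We also need an analogue of Sturm's separation theorem, with the classical proof.

\begin{lemma}\label{sep}
Let $E$ be an $m$-edge with $m\geq\ell$. Let $u,v$ be solutions on the cell of $E$ with the same $\lambda$, both non-constant on $E$. If $I\subset E$ has its endpoints in $V_*$, then $|N^I(u)-N^I(v)|\leq1$.
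\end{lemma}

\begin{proof}
By scaling, the results of Section 3 apply to solutions on a cell. Take $j$ so large that $n_j=0$, $j\geq m$, and the ends of $I$ are in $V_j$. The counts are then determined by the signs of the currents $J^u,J^v$ on $I\cap V_j$. In particular, they agree if the currents are proportional.

Otherwise, put $X=(J^u,J^v)$. By \eqref{mid}, passing from an $i$-edge $[a,b]$ to either of its halves divides $\det(X(a),X(b))$ by $d-\lambda_{i+1}$. So this determinant has one and the same non-zero value on all $j$-edges of $E$. The polygonal path through the successive values of $X$ on $I\cap V_j$ therefore turns strictly monotonically about the origin, through some total angle $\Theta$. Each of $N^I(u)$ and $N^I(v)$ is the number of times this path, without its endpoints, crosses a coordinate axis. Both numbers lie in $\{\lceil\Theta/\pi\rceil-1,\lceil\Theta/\pi\rceil\}$.
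\end{proof}

We prove the three parts of the theorem in turn, writing $\kappa=\kappa(\lambda)$.

\medskip
\textbf{1. The Weyl law.} By Theorem \ref{thm1}, $N^E(u)\in\{n_m,n_m+1\}$. So the first estimate follows from Lemma \ref{kl}. It holds on all sub-edges of $E$ too, since $u$ is non-constant on them.

Let $M$ be the least integer with $M\geq m$ and $2^{-M}\kappa\leq1$. An $M$-edge in $E$ has at most two interior extrema. Cut $I$ into the maximal edges of level at most $M$ contained in it, and at most two further pieces, each inside an $M$-edge. There are at most two maximal edges of each level, and a level $i<M$ occurs only if $\kappa^{-1}<2^{-i}\leq|I|$. So there are $O(\log(2+|I|\kappa))$ pieces. Each piece and each cut point contributes at most $2$ to the error.

\medskip
\textbf{2. Optimality of the logarithm.} Let $p\geq1$ and $M=6p+1$. Put $\lambda_1=2$. For $i\geq2$, let $\lambda_i$ be the larger root of $R(\xi)=\lambda_{i-1}$ if $i\leq M$ and $i\equiv2\pmod3$, and the smaller root otherwise. The larger roots lie in $(d,d+2)$ and the smaller ones in $(0,2)$. Thus $\ell=0$. Also $2^{M-3}\leq\kappa\leq2^M$, so $\log\lambda$ is comparable to $p$ for large $p$.

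Group the levels $2,\dots,M$ into the blocks $\{3q+2,3q+3,3q+4\}$, $0\leq q<2p$. The sign $(-1)^{n_i}$ is constant on each block and alternates between blocks. By \eqref{theta}, $\theta(\lambda_i)$ is within $2^{1-i}$ of $\frac89$, $\frac49$, $\frac29$ at the first, second and third level of a block, respectively.

Identify $\overline{q_0q_1}$ with $[0,1]$. We choose nested $i$-edges $e_i$, starting from $e_1=[0,\frac12]$. In a block with $(-1)^{n_i}=1$, take successively the right, left and left half. In the other blocks, take the left, right and right half. Let $e_i'$ be the half of $e_{i-1}$ other than $e_i$.

By Lemma \ref{type}, the two end currents on $e_1$ of a solution on $F_0K$ can be prescribed arbitrarily. Since the passage to a half is invertible, there is such a solution $v$ with end currents $-1$ and $1$ on $e_M$. We claim that the end currents of $v$ have a negative product on every $e_i$, and a positive product on every $e_i'$.

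We check this from level $M$ upwards, one block at a time. By symmetry it is enough to treat the pattern right, left, left. Suppose that $e_i$ has end currents $(a,b)$ with $ab<0$. If $e_i$ is a left half and $\lambda_i<2$, the current at the right end of $e_{i-1}$ is $(d-\lambda_i)b-a$. It has the sign of $b$, and its modulus exceeds $|a|+|b|$. After two such steps we reach an edge whose end currents, again written $(a,b)$, satisfy $ab<0$ and $|b|>2|a|$. This edge is a right half, and at its level $0<\lambda_i-d<2$. The current at the left end of its parent is $-(\lambda_i-d)a-b$, which has the sign of $a$. This proves the claim.

Let $I$ run from $0$ to the left end of $e_M$. It is the union of those $e_i'$ for which $e_i$ is a right half. The current does not vanish at the cut points, so they are not extrema. By Theorem \ref{thm1} and Lemma \ref{kl},
\begin{align*}
N^I(v)-|I|\kappa&=-\sum_{e_i\text{ a right half}}(-1)^{n_i}\theta(\lambda_i)\\
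&=-p\big(\tfrac89-\tfrac49-\tfrac29\big)+O(1)=-\tfrac29p+O(1).
\end{align*}
Now let $u=0$ on $V_0$ and $u=1$ on $V_1\setminus V_0$, and extend $u$ by Lemma \ref{type}. Its normal derivatives vanish on $V_1\setminus V_0$, so it is a Dirichlet eigenfunction. It is non-constant on $e_1$, and Lemma \ref{sep} gives $N^I(u)-|I|\kappa=-\frac29p+O(1)$.

\medskip
\textbf{3. The general upper bound.} By part (1) we may assume $m<\ell$.

Suppose that $\lambda_k=d+2$ and $\ell=k-1$. Then $\lambda_\ell=0$ and $n_\ell\geq1$, so $2^{-\ell}\kappa=P$, where $P=P(n_\ell)\geq2$. In \eqref{main}, assign each extremum at a cut point to the $\ell$-edge on its left. That edge has only $n_\ell\leq P$ interior extrema. So every $\ell$-edge accounts for at most $P+1$ extrema, and
\[
N^E(u)\leq L(P+1)\leq\tfrac32LP=\tfrac32|E|\kappa.
\]

Suppose that $\lambda_k=d$ and $\ell=k$. Then $2^{1-k}\kappa=2n_k+1$ by Lemma \ref{kl}. If $k\geq2$, Proposition \ref{free}(2) gives $N^E(u)\leq|E|\kappa$. If $k=1$, then $m=0$, and \eqref{a3} gives $J_0+J_2=0$ in \eqref{main}. Hence $N^E(u)\leq2n_1+1=\kappa$.

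It remains to give the examples. Take $\lambda_k=d+2$, then the larger root once, and smaller roots afterwards. Then $n_{k-1}=2$ and $\kappa=2^k$. Proposition \ref{free}(1) gives a Dirichlet eigenfunction with $J_i=(-1)^i$, and it has $3\cdot2^{k-1}$ extrema on $\overline{q_0q_1}$.

Next take $\lambda_k=d$ with $k\geq3$, and smaller roots afterwards, so that $n_k=0$. Apply Proposition \ref{free}(2) to a sequence that strictly increases and then strictly decreases. The resulting eigenfunction has exactly one extremum on $\overline{q_0q_1}$. Each $k$-edge of this side has a non-zero end current, so the eigenfunction is constant on no subsegment. In both examples $\lambda\to\infty$ as $k\to\infty$. \qed

\section{Proof of Theorem \ref{thm3}}

Now $\mu$ is any self-similar measure, and $E=\overline{q_0q_1}$ is identified with $[0,1]$. The recursion for the current acquires a source term, which we compute first.

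Write $h_i=h_{q_i}$. Let $\varphi$ be the function, harmonic on each $1$-cell, that is odd under the reflection exchanging $q_0$ and $q_1$ and satisfies
\[
\varphi\circ F_0=-h_0-\frac d2h_1-\frac12\sum_{k\geq2}h_k,\qquad\varphi\circ F_k=\frac12(h_1-h_0)\quad(k\geq2).
\]
It is continuous except at the midpoint of $E$, and $|\varphi|\leq d/2$. Put $\sigma=\int\varphi\dmu$.

\begin{lemma}\label{source}
Let $f=\Delta_\mu u$ be continuous, let $w\in\{0,1\}^m$, and let $[a,b]=F_wE$. Then
\begin{equation}\label{src}
J(a)+J(b)-d\,J\big(\tfrac{a+b}2\big)=\mu(F_wK)\int_K\varphi\cdot(f\circ F_w)\dmu.
\end{equation}
If $\mu_0\neq\mu_1$, then $\sigma$ is non-zero and has the sign of $\mu_1-\mu_0$.
\end{lemma}

\begin{proof}
By scaling we may take $m=0$. Apply \eqref{GG} with $h=\varphi$ on each $1$-cell, and add. The normal derivatives of $\varphi$ vanish on $V_0$, and at $p_{kl}$ for $k,l\geq2$. At $p_{0k}$ and $p_{1k}$ the two normal derivatives are $\pm d/2$ and cancel. At $p_{01}$ they cancel by oddness. The remaining terms are $J(0)$ from $q_0$, $J(1)$ from $q_1$, and $-dJ(\frac12)$ from the jump of $\varphi$. This proves \eqref{src}.

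Put $a_i=\int h_i\dmu$, and
\[
A=\mu_0+\mu_1,\quad\varepsilon=\mu_0-\mu_1,\quad B=a_0+a_1,\quad\eta=a_0-a_1.
\]
Then $0<A,B<1$. Integrating $h_0-h_1$ and $\varphi$ cell by cell, we find
\begin{align*}
\eta&=\frac{A\eta+\varepsilon B}2+\frac{\varepsilon(1-B)+(1-A)\eta}{d+2},\\
2\sigma&=-\mu_0\big(1+a_0+(d-1)a_1\big)+\mu_1\big(1+a_1+(d-1)a_0\big)-(1-A)\eta\\
&=-\varepsilon\big(1+\tfrac d2B\big)+\eta\big(\tfrac d2A-1\big).
\end{align*}
Let $\varepsilon\neq0$. Since $1-\frac A2-\frac{1-A}{d+2}\geq\frac12$, the first equation gives $0<\eta/\varepsilon\leq B+\frac{2(1-B)}{d+2}$. Since $\frac d2A-1\leq\frac{d-2}2$, the second gives
\[
\frac{2\sigma}\varepsilon\leq-1-B+\frac{d-2}{d+2}(1-B)<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{near}
Let $f=\Delta_\mu u$ be continuous, and let $x\in[0,1)$ be a vertex.

(1) $J(x+2^{-i})\to J(x)/(d-1)$. If $J(x)\neq0$, then $u(x+2^{-i})-u(x)$ has the sign of $J(x)$ for large $i$.

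(2) If $\mu_0\geq1/d$, $J(x)=0$ and $\sigma f(x)>0$, then $J(x+2^{-i})<0$ for large $i$.

For $x\in(0,1]$, the same holds for $J(x-2^{-i})$ and $u(x)-u(x-2^{-i})$, with $\mu_1$ in place of $\mu_0$.
\end{lemma}

\begin{proof}
For large $i$, let $D_i$ be the cell of the edge $[x,x+2^{-i}]$, and put $b_i=J(x+2^{-i})$. By \eqref{src},
\[
d\,b_{i+1}=b_i+J(x)-\mu(D_i)g_i,\qquad\text{where }g_i\to\sigma f(x).
\]
This gives the limit in (1). By \eqref{nd}, $d\rho^i(u(x+2^{-i})-u(x))=J(x)+b_i+o(1)$, which gives the rest of (1).

In (2) we have $d^{i+1}b_{i+1}=d^ib_i-d^i\mu(D_i)g_i$. Here $d^i\mu(D_i)$ is a positive constant times $(d\mu_0)^i\geq1$. Hence $d^ib_i\to-\infty$. The proof on the left of $x$ is the same.
\end{proof}

Call a cell $C$ with an edge in $E$ \textit{admissible} for $u$ if
\[
\sigma f>\tfrac d2\big(\max_Cf-\min_Cf\big)\quad\text{everywhere on }C.
\]
This property passes to subcells along $E$, and it makes the integral in \eqref{src} positive. Thus
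\begin{equation}\label{ineq}
d\,J\big(\tfrac{a+b}2\big)<J(a)+J(b)\quad\text{for every edge }[a,b]\subset C\cap E.
\end{equation}
When a current passes through zero, Lemma \ref{near}(2) creates new sign changes nearby. The next lemma repeats this infinitely often.

\begin{lemma}\label{nest}
For $t$ in a compact interval $T$, let $\mu^t$ be a self-similar measure with $\mu_0^t\geq1/d$, and let $u_t$ be a function with $\Delta_{\mu^t}u_t$ continuous. Assume that its current $J_t(x)$ is continuous in $t$ for every vertex $x\in E$. Let $[a,b]\subset[0,1)$ be an edge such that

(i) its cell is admissible for $u_t$, and $J_t(a)\leq0$, for all $t\in T$;

(ii) the function $t\mapsto J_t(b)$ takes both the value $0$ and a positive value on $T$.

\noindent Then $u_t|_E$ is not piecewise monotone for some $t\in T$.
\end{lemma}

\begin{proof}
Reversing the parameter if necessary, we find $t_0<t_1$ in $T$ with $J_{t_0}(b)=0$ and $J_t(b)>0$ on $(t_0,t_1]$. By Lemma \ref{near}(2), there is a vertex $z>b$, as close to $b$ as we wish, with $J_{t_0}(z)<0$. After decreasing $t_1$, we have $J_t(z)<0$ on $[t_0,t_1]$.

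Put $y_i=b-2^{-i}(b-a)$, so that $y_0=a$. By \eqref{ineq} and induction, $J_{t_0}(y_i)<0$ for all $i\geq1$. By Lemma \ref{near}(1), $J_{t_1}(y_i)>0$ for large $i$. Let $i\geq1$ be the least index for which $J_{t_3}(y_i)>0$ for some $t_3\in[t_0,t_1]$. Then $t_3>t_0$, and there is $t_2\in(t_0,t_3)$ with $J_{t_2}(y_i)=0$. By the minimality of $i$, the edge $[y_{i-1},y_i]$ satisfies (i) and (ii) on $T'=[t_2,t_3]$. In addition,
\[
J_t(b)>0>J_t(z)\quad\text{for all }t\in T'.
\]

We repeat this step with the new edge and the new interval. This produces nested compact intervals, and vertices $b_n,z_n$ with $b_{n+1}<z_{n+1}<b_n$. For $t$ in the intersection of the intervals, $J_t(b_n)>0>J_t(z_n)$ for all $n$. By Lemma \ref{near}(1), $u_t$ is monotone on no right neighborhood of $\lim b_n$.
\end{proof}

We now prove the three parts of Theorem \ref{thm3}.

\medskip
\textbf{1. Equal weights along the edge.} Let $\mu_0=\mu_1$. The reflection exchanging $q_0$ and $q_1$ then commutes with $\Delta_\mu$. For a solution of $-\Delta_\mu v=zv$, consider the three quantities
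\[
v(1)-v(0),\qquad J(\tfrac12),\qquad J(0)+J(1).
\]
They vanish if $v$ is even. For small $z$, the odd solutions form a one-dimensional space, which depends continuously on $z$. Hence the first two quantities are $\beta(z)$ and $\gamma(z)$ times the third, where $\beta,\gamma$ are continuous near $0$, and $\beta(0)=\gamma(0)=1/d$ by \eqref{nd} and \eqref{src}.

Apply this to $v=u\circ F_w$ with $w\in\{0,1\}^m$, for which $z=(\mu_0/\rho)^m\lambda$. We see that Lemma \ref{fine} applies on all edges in $E$ of sufficiently high level. So $u|_E$ is piecewise monotone.

\medskip
\textbf{2. Unequal weights.} By symmetry we may assume $\mu_0\geq1/d$. Consider the solutions of $-\Delta_\mu u=\lambda u$ with $u(q_2)=\dots=u(q_{d-1})$. For $\lambda=0$, the map $u\mapsto(u(q_0),J(0),J(\frac12))$ is an isomorphism from this space onto $\mathbb R^3$, by \eqref{nd} and \eqref{src}. By continuity, the same is true for small $\lambda$.

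Let $u_{\lambda,t}$ correspond to $(-\operatorname{sgn}\sigma,0,t)$. It tends uniformly to the constant $-\operatorname{sgn}\sigma$ as $(\lambda,t)\to(0,0)$, and $\sigma\neq0$ by Lemma \ref{source}. So there is $\tau>0$ such that $K$ is admissible for $u_{\lambda,t}$ whenever $0<\lambda\leq\tau$ and $0\leq t\leq\tau$. For each such $\lambda$, apply Lemma \ref{nest} with $T=[0,\tau]$ and $[a,b]=[0,\frac12]$.

If $\mu$ is not the standard measure, we can relabel the vertices so that $\mu_0>1/d>\mu_1$. Together with Theorem \ref{thm1}, this proves the last assertion of (2).

\medskip
\textbf{3. The first Dirichlet eigenfunction.} Fix $0<\tau<1/d$, and let $\mu^t$, $0\leq t\leq\tau$, be the measures in the statement. For $t>0$ we have $\mu_1^t>\mu_0^t=1/d$, and the corresponding constant $\sigma^t$ is positive. Since the Green function is positive, the first Dirichlet eigenvalue $\lambda^t$ is simple, and its eigenfunction does not vanish off $V_0$. We normalize this eigenfunction by $u_t\leq0$ and $\min u_t=-1$. Then $\sigma^t\Delta_{\mu^t}u_t>0$ off $V_0$ for $t>0$.

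We check that $\lambda^t$ and $u_t\in C(K)$ are continuous in $t$. The measures $\mu^t$ are weakly continuous in $t$, and the Rayleigh quotient of a fixed test function bounds $\lambda^t$. The identity $u_t=\lambda^t\int g(\cdot,y)u_t(y)\dmu^t(y)$ shows that the $u_t$ are equicontinuous. Any subsequential limit as $t\to t'$ is a non-positive Dirichlet eigenfunction for $\mu^{t'}$ with minimum $-1$. It is not orthogonal to $u_{t'}$, so it equals $u_{t'}$. This proves the continuity. By \eqref{nd}, the currents $J_t(x)$ are continuous in $t$ as well.

For $t=0$, symmetry and \eqref{GG} give $J_0(\frac12)=0$ and $J_0(0)=-J_0(1)\neq0$. The decimation sequence of the first Dirichlet eigenvalue has $\lambda_1=2$ \cite{FS}, so $\ell=0$. By \eqref{mid}, the two numbers $J_0(\frac12\pm2^{-i})$ have opposite signs for all $i\geq1$. For $t=\tau$, Lemma \ref{near} shows that the two numbers $J_\tau(\frac12\pm2^{-i})$ are non-zero and have the same sign for large $i$, whether or not $J_\tau(\frac12)$ vanishes. Hence there is a vertex $b\in(0,1)$ with $J_0(b)J_\tau(b)<0$.

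It follows that there is $t_0\in(0,\tau)$ with $J_{t_0}(b)=0$, such that $J_t(b)>0$ for some $t$ arbitrarily close to $t_0$. Put $a=b-2^{-i}$ with $i$ large. Then $J_{t_0}(a)<0$ by Lemma \ref{near}(2), and the cell of $[a,b]$ is admissible for $u_{t_0}$. Both properties persist on a compact neighborhood $T\subset(0,\tau)$ of $t_0$. Lemma \ref{nest} now gives $t\in(0,\tau)$ for which $u_t|_E$ is not piecewise monotone. Since $\tau$ was arbitrary, the proof is complete. \qed

\end{document}
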